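\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\A}{\mathcal A}
\newcommand{\Prim}{\mathcal P}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\title[Colored Jones function and Lie superalgebras]{The colored Jones function and the quantum knot invariants of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By realizing explicit three-loop Jacobi diagrams as differences of knots, we construct arbitrarily many prime knots that have the same colored Jones function and are pairwise distinguished by every Links--Gould invariant $LG^{m,n}$, $(m,n)\neq(1,1)$, in every color. We also show that $\gl(1|1)$ and $\osp(1|2)$ are the only basic Lie superalgebras with nonzero odd part whose knot invariants are determined by the colored Jones function.
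\end{abstract}

\maketitle

\section*{Introduction}

The universal $R$-matrix of a quantum group gives a knot invariant for each of its modules. For $U_h(\mathfrak{sl}_2)$ these invariants are the colored Jones polynomials, and their sequence $\J(K)$ is the colored Jones function of the knot $K$.

The basic Lie superalgebras of Kac \cite{Kac} also have quantizations with universal $R$-matrices, see \cite{KT,Ya}, and \cite{Th} for the family $D(2,1;x)$. The smallest one, $\gl(1|1)$, gives the Alexander polynomial, which is determined by $\J$ according to Bar-Natan and Garoufalidis \cite{BG}. The superalgebras $\gl(m|n)$ give the two-variable Links--Gould polynomials $LG^{m,n}$ \cite{LG,DW} and their colored versions \cite{GP}. Kohli asked whether $\J$ also determines $LG^{2,1}$.

Garoufalidis and Li \cite{GL} showed that it does not. They obtained the same answer for the third Kashaev--Mangazeev polynomial, which is conjecturally $LG^{3,1}$. Harper and Kohli \cite{HK} treated all colors of $\gl(2|1)$. These proofs rest on computer evaluations for particular mutant knots, and they leave the other superalgebras open. Here we answer the question for all of them, without machine computation. For the superalgebras of type~I a single family of knots works for every superalgebra and every color.

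Our knots come from reversing a two-component string link inside a cable. This is a case of the cabled mutation of \cite{DGST}, and the invariance of $\J$ under such moves goes back to Morton and Traczyk \cite{MT}. Duzhin and Karev \cite{DK} showed that reversal of string links is detected by Jacobi diagrams with an odd number of legs. Morton and Ryder \cite{MR} distinguished genus two mutants by a Vassiliev invariant of order seven.

The difficulty for a superalgebra is that its invariant form is indefinite and its typical modules have superdimension zero, so the square of a nonzero diagram may well have weight zero. We use a tree with nine legs that vanishes at the grading element of the superalgebra. Contracting its first derivative with itself leaves the trace of a Casimir operator of the even part, and this trace is nonzero.

The plan is as follows. In \S1 we fix notation and state the results. In \S2 we construct knots with equal colored Jones functions whose Kontsevich integrals differ by a prescribed diagram. In \S3 we evaluate four such diagrams, and in \S4 we prove the theorems.

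\section{Statement of the main theorems}

\subsection{Jacobi diagrams and the Kontsevich integral}

For this subsection see \cite{BN,LM,CDM}. Knots and tangles are oriented and framed. A singular knot stands for the alternating sum of its resolutions. Colored Jones polynomials are normalized to be multiplicative under connected sum.

An \emph{open diagram} is a unitrivalent graph with a cyclic order at each trivalent vertex. Its univalent vertices are its \emph{legs}, and its degree is half the number of its vertices. Let $\A$ be the graded $\mathbb Q$-algebra of Jacobi diagrams on an oriented circle, modulo the AS, IHX and STU relations. It is spanned by chord diagrams. For an open diagram $D$, let $\chi(D)\in\A$ be the average of all ways of attaching its legs to the circle. The algebra $\A$ is the symmetric algebra on the subspace $\Prim$ spanned by the $\chi(D)$ with $D$ connected.

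Let $Z$ be the framed Kontsevich integral, normalized to be $1$ on the zero-framed unknot. For a linear combination $\xi$ of knots and $\Gamma\in\A$ homogeneous of degree $d$, we write $\xi\doteq\Gamma$ if $Z(\xi)-\Gamma$ has only terms of degree $>d$. We use the following facts.

\begin{itemize}
\item[(Z1)] $Z(K\#K')=Z(K)Z(K')$, and $\log Z(K)$ lies in the completion of $\Prim$. The term of degree one of $Z(K)$ determines the framing.
\item[(Z2)] A singular knot $\xi$ with chord diagram $E$ satisfies $\xi\doteq E$.
\item[(Z3)] Suppose that $K$ and $K'$ have the same framing and that $K-K'\doteq\Gamma$, with $\Gamma$ of degree $d$. Then $K-K'$ is a rational combination of singular knots with at least $d$ double points, and the corresponding combination of chord diagrams of degree $d$ is $\Gamma$.
\end{itemize}

\subsection{The Lie superalgebras}\label{sub:g}

Throughout, $\g$ is one of
\begin{equation}\label{list}
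\gl(m|n),\ \ \osp(m|2n)\ \ \bigl(m,n\ge1,\ (m,n)\ne(1,1)\bigr),\quad D(2,1;x),\quad G(3),\quad F(4),
\end{equation}
with $x\neq0,-1$. For $D(2,1;x)$ we also assume $x^2\neq-1$. This loses nothing, because $D(2,1;x)\cong D(2,1;-1-x)$.

Let $B$ be the even nondegenerate invariant form of $\g$. We use it to identify the Cartan subalgebra $\h$ with $\h^*$. Take the distinguished system of simple roots \cite{Kac}, which contains exactly one odd root. Choose $z\in\h$ on which the odd simple root takes the value $1$ and the other simple roots vanish. The eigenspaces of $\ad z$ give a grading
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2
\]
in which $\g_j$ has the parity of $j$. We say that $\g$ is of \emph{type I} if $\g_{\pm2}=0$. This is the case for $\gl(m|n)$ and $\osp(2|2n)$.

The Lie algebra $\g_0$ is reductive. Let $\s_1,\dots,\s_r$ be its simple ideals. On $\s_i$ the form $B$ is $b_i$ times the Killing form of $\s_i$, with $b_i\ne0$. Let $\mathrm{Cas}_i$ be the Casimir element of $\s_i$ for its Killing form, and put
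\begin{equation}\label{tau}
\tau(\g)=\sum_{i=1}^r b_i^{-2}\,\Tr_{\g_1}(\mathrm{Cas}_i),
\end{equation}
where $\Tr$ is the ordinary trace. For example, $\tau(\gl(m|n))=2mn(m^2+n^2-2)$ when $B$ is the supertrace form.

\subsection{The quantum invariants}

The quantization $U_h(\g)$ is a ribbon Hopf superalgebra \cite{KT,Ya,Th,Ge}. Its universal $R$-matrix satisfies $R\equiv1$ modulo $h$ and $R_{21}R\equiv1+h\Omega$ modulo $h^2$, where $\Omega$ is the Casimir tensor of a suitably normalized $B$.

A knot $K$, cut open at a point, defines a central element of $U_h(\g)$. Let $Q_\lambda(K)\in\mathbb C[[h]]$ be the scalar by which it acts on a module of highest weight $\lambda\in\h^*$. For a module of finite rank, this is the usual quantum invariant of the $(1,1)$-tangle.

If $\g$ is of type I and $\lambda$ is dominant integral for $\g_0$, the weights $\lambda+\alpha z$ with $\alpha\in\mathbb C$ define a one-parameter family of Kac modules. For a zero-framed knot, $Q_{\lambda+\alpha z}(K)$ is then the expansion of a two-variable invariant in $q=e^{h/2}$ and $q^\alpha$ \cite{GP}. For $\g=\gl(m|n)$ it is $LG^{m,n}$ when $\lambda=0$, and a colored version of $LG^{m,n}$ for the other $\lambda$.

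To an open diagram $D$ with $p$ legs, $\g$ associates an invariant $p$-linear form \cite{BN,Va}. One places $\varphi(v_1,v_2,v_3)=B(v_1,[v_2,v_3])$ at each trivalent vertex and contracts along the edges with $\Omega$, following the sign rule. For $u\in\h$, let $f_D(u)$ be the value of this form when $u$ is placed on every leg.

\begin{lemma}\label{lem:symbol}
Let $D$ be a rational combination of open diagrams of degree $d$ with $p$ legs. Let $K,K'$ have the same framing, with $K-K'\doteq\chi(D)$. Then, for every $\lambda\in\h^*$,
\[
Q_{\lambda+\alpha z}(K)-Q_{\lambda+\alpha z}(K')=h^d\bigl(f_D(z)\,\alpha^p+\rho_\lambda(\alpha)\bigr)+O(h^{d+1}),
\]
where $\rho_\lambda$ is a polynomial of degree $<p$.
\end{lemma}

\begin{proof}
By the congruences for $R$, the central element of a singular knot with $k$ double points is divisible by $h^k$. Its leading coefficient is the element of $U(\g)$ attached to the chord diagram. By (Z3), the coefficient of $h^d$ in the difference is therefore given by the element attached to $\chi(D)$, which is the symmetrization in $U(\g)$ of the tensor of $D$. By the Poincar\'e--Birkhoff--Witt theorem, this element acts on a highest weight vector of weight $\mu$ by $f_D(\mu)$ plus a polynomial in $\mu$ of degree $<p$. Now take $\mu=\lambda+\alpha z$.
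\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm1}
For every $N$ there are zero-framed prime knots $K_1,\dots,K_N$ with the same colored Jones function and the following property. For every $\g$ of type I in \eqref{list}, every $\lambda\in\h^*$ and all $i\ne j$,
\[
Q_{\lambda+\alpha z}(K_i)-Q_{\lambda+\alpha z}(K_j)=h^{12}P(\alpha)+O(h^{13}),
\]
where $P$ is a polynomial of degree exactly $10$. In particular, these knots are pairwise distinguished by every $LG^{m,n}$ with $(m,n)\neq(1,1)$, by all its colored versions, and by all the two-variable invariants of $\osp(2|2n)$.
\end{theorem}

\begin{theorem}\label{thm2}
For every $N$ there are four families of $N$ zero-framed prime knots, the colored Jones function being constant on each family, with the following property. For every $\g$ in \eqref{list} one of the families is such that, on every line $\lambda+\mathbb Cz$ of $\h^*$, the invariant $Q_\mu$ distinguishes its $N$ members for all but at most $16$ weights $\mu$.
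\end{theorem}

\begin{corollary}\label{cor}
Among the superalgebras $\gl(m|n)$, $\osp(m|2n)$ with $m,n\geq 1$, $D(2,1;x)$, $G(3)$ and $F(4)$, only $\gl(1|1)$ and $\osp(1|2)$ have the property that the knot invariants of all their finite-dimensional simple modules are determined by the colored Jones function.
\end{corollary}

Exceptional weights do occur, as the trivial module shows, and we do not determine them all. We also leave open the converse question of \cite{GL}, whether the colored Links--Gould polynomials determine the Jones polynomial.

\section{Construction of knots with the same colored Jones function}

\subsection{Reversal of a string link}

Let $T$ be a string link with two strands. Rotate it by $\pi$ about the horizontal axis that lies in the plane of projection, and then reverse both orientations. This gives a string link $T^\sharp$ with its strands in the same positions. We have $(T_1T_2)^\sharp=T_2^\sharp T_1^\sharp$. For $a,b\ge0$, let $T^{(a,b)}$ be obtained by replacing the two strands of $T$ with $a$ and $b$ parallel copies along the framing.

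The next lemma is known \cite{MT,DGST}. We include its short proof.

\begin{lemma}\label{lem:jones}
If a knot $L'$ is obtained from a knot $L$ by replacing $T^{(a,b)}$ with $(T^\sharp)^{(a,b)}$, then $\J(L)=\J(L')$.
\end{lemma}

\begin{proof}
Let $F$ be the tangle functor of $U_h(\mathfrak{sl}_2)$. With all strands colored by $V$, the operator $F(T^{(a,b)})$ is that of $T$ colored by $V^{\otimes a}$ and $V^{\otimes b}$. By naturality, it suffices to prove that $F(T)=F(T^\sharp)$ on a product $V_i\otimes V_j$ of two simple modules.

This product is multiplicity free. The full twist $\Delta$ has distinct eigenvalues on its summands, and the summands have nonzero quantum dimensions. So $F(T)$ is determined by the invariants of the closures of $T\Delta^k$, $k\in\mathbb Z$. Since $\Delta^\sharp=\Delta$, the closure of $T^\sharp\Delta^k$ is the closure of $T\Delta^k$ with both orientations reversed. The $\mathfrak{sl}_2$ invariants of a framed link do not depend on orientations.
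\end{proof}

We need the effect of the two operations on diagrams.

First, $\sharp$ preserves the signs of crossings. On the chord diagram of a singular string link it therefore reverses the order of the endpoints on each strand. On a Jacobi diagram with $\ell$ legs it acts by the same reversal multiplied by $(-1)^\ell$, because this rule respects STU and has the right value on chord diagrams.

Second, after taking parallels, the two resolutions of a double point differ in all the crossings between two bundles. Changing these crossings one at a time writes the difference as a sum of tangles with one double point each. Thus the parallel of a singular tangle is a sum of singular tangles with the same number of double points. Their chord diagrams are all the \emph{lifts} of the original one, each endpoint being sent to one of the copies of its strand. The sum over all lifts respects STU, so the same rule applies to Jacobi diagrams.

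\subsection{A tree with nine legs}

Let $C$ be the tree with six legs labeled $u$ and three legs labeled $v$ that represents the expression
\begin{equation}\label{tree}
B\bigl(v,[(\ad u)^2v,(\ad u)^4v]\bigr).
\end{equation}
It has seven trivalent vertices. Let $\widehat C$ be the average of all ways of attaching its $u$-legs to the first strand and its $v$-legs to the second. Since $C$ has an odd number of legs,
\begin{equation}\label{odd}
\widehat C^{\,\sharp}=-\widehat C .
\end{equation}

Call an open diagram $G$ \emph{admissible} if six of its legs are labeled $u$, three are labeled $v$, and every component of $G$ has at least one unlabeled leg. Let $G\circ C$ be the sum of the $6!\,3!$ open diagrams obtained by gluing the legs of $C$ to the legs of $G$ with the same labels.

\begin{lemma}\label{lem:linear}
If $G$ is admissible, there are knots $L_i,L_i'$ and rational numbers $r_i$ such that $\J(L_i)=\J(L'_i)$ and $\sum_i r_i(L_i-L_i')\doteq\chi(G\circ C)$.
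\end{lemma}

\begin{proof}
Attach the unlabeled legs of $G$ to the circle in some order. Every component then meets the circle, so STU removes all the trivalent vertices of $G$. We obtain a combination of chord diagrams $E$ with nine marked points on the circle, six labeled $u$ and three labeled $v$. Let $E\circ C$ be the sum of all ways of attaching the legs of $C$ bijectively to the marked points with the same labels. It suffices to realize each $E\circ C$.

Choose a singular knot with diagram $E$. Isotope it so that small arcs around the marked points form nine parallel upward strands in a box. Let $U$ and $V$ be the sets of strands labeled $u$ and $v$. For $U'\subset U$ and $V'\subset V$, choose a braid $\beta$ that brings the strands of $U'$, followed by those of $V'$, to the leftmost positions. For a two-strand string link $T$, let $L(U',V';T)$ be the result of filling the box with
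\[
\beta^{-1}\bigl(T^{(|U'|,|V'|)}\otimes1\bigr)\beta .
\]

Write $\widehat C$ as a rational combination of chord diagrams on two strands. Let $\mathbf T$ be the same combination of singular string links having these diagrams. Put
\[
\xi(\mathbf T)=\sum_{U',V'}(-1)^{9-|U'|-|V'|}L(U',V';\mathbf T).
\]
By (Z2), the leading term of $Z(L(U',V';\mathbf T))$ is the sum of the lifts of $\widehat C$ to the strands of $U'\cup V'$, inserted in $E$. The alternating sum keeps exactly the lifts that meet all nine strands. Such a lift puts one leg on each strand, so $\xi(\mathbf T)\doteq E\circ C$. By \eqref{odd}, we have $\xi(\mathbf T^\sharp)\doteq-E\circ C$. Hence
\[
\tfrac12\bigl(\xi(\mathbf T)-\xi(\mathbf T^\sharp)\bigr)\doteq E\circ C .
\]
After all double points are resolved, the left side is a combination of differences $L-L'$ to which Lemma~\ref{lem:jones} applies.
\end{proof}

\subsection{From linear combinations to knots}

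\begin{proposition}\label{prop:real}
Let $D$ be a rational combination of elements $G\circ C$ with $G$ admissible. Assume that all the resulting diagrams are connected, of degree $d\geq2$, and have $p$ legs. Then there is an integer $M>0$ with the following property. For every $N$ there are zero-framed prime knots $K_1,\dots,K_N$ with the same colored Jones function such that
\[
K_i-K_j\doteq(i-j)M\,\chi(D).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:linear} gives $\sum r_i(L_i-L_i')\doteq\chi(D)$ with $\J(L_i)=\J(L_i')$. Let $\pi$ be the projection of the symmetric algebra $\A$ onto $\Prim$. It preserves degrees and fixes $\chi(D)$. By (Z1) it sends $Z(L)$ to $\log Z(L)$. Therefore
\[
\sum_i r_i\bigl(\log Z(L_i)-\log Z(L_i')\bigr)=\chi(D)+\text{terms of degree}>d .
\]
Exchanging $L_i$ and $L_i'$ where necessary, we may assume $r_i\ge0$. Let $M_0$ be a common denominator of the $r_i$. Let $L$ be the connected sum of $M_0r_i$ copies of each $L_i$, and define $L'$ in the same way from the $L_i'$. Then $\J(L)=\J(L')$, and $\log Z(L)-\log Z(L')$ has leading term $M_0\chi(D)$. Since $d\ge2$, the two knots have the same framing.

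Let $H_i$ be the connected sum of a trefoil, $i$ copies of $L$ and $N-i$ copies of $L'$. These nontrivial knots have the same framing and the same colored Jones function, and $H_i-H_j\doteq(i-j)M_0\chi(D)$.

Let $K_i$ be the two-strand parallel of $H_i$ with one half twist inserted. It is a cable of a nontrivial knot, hence prime. The colored Jones function of a satellite is determined by that of its framed companion, so $\J(K_i)$ does not depend on $i$. By (Z3) and the rule for parallels, the leading term of $Z(K_i-K_j)$ is obtained by lifting the legs to the double cover of the circle in all possible ways. This multiplies $\chi(D)$ by $2^p$, so we take $M=2^pM_0$. Finally, adding the same curls to all the $K_i$ makes the framings zero and does not change the leading terms.
\end{proof}

\section{Evaluation of four diagrams}

\subsection{The diagrams $D_k$}

Take two copies of $C$. Glue the three $v$-legs of the first to those of the second, and glue one $u$-leg of the first to one $u$-leg of the second. Forget the labels of the ten remaining legs. Let $D_0$ be the sum of the $3!\cdot6^2$ diagrams obtained in this way.

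For $1\le k\le3$, define $D_k$ in the same way, but choose in addition $k$ of the three glued $v$-edges and attach two new legs to each, so that they represent $(\ad u)^2$. We sum over these choices as well. Every term of $D_k$ is connected and has three loops, $10+2k$ legs and degree $12+2k$.

Proposition~\ref{prop:real} applies to $D_k$. Indeed, let $G$ be the disjoint union of
\begin{itemize}
\item the second copy of $C$, with the new legs attached, in which the three $v$-legs and one $u$-leg keep their labels;
\item five edges, each joining a leg labeled $u$ to an unlabeled leg.
\end{itemize}
Then $G$ is admissible. The sum of the $G\circ C$, over the choices of the $u$-leg and of the $k$ edges, is $5!\,D_k$.

\subsection{The first derivative of the tree}

For an even element $u$ of $\g$, let $S(u;v_1,v_2,v_3)$ be the sum of the six supersymmetric permutations of the form $\varphi(v_1,(\ad u)^2v_2,(\ad u)^4v_3)$. Let $A_i$ be the operator $\ad u$ acting on the $i$th argument. Since $\varphi$ is super-antisymmetric, this sum is a Vandermonde determinant:
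\begin{equation}\label{vdm}
S(u;\cdot)=\varphi\circ(A_2^2-A_1^2)(A_3^2-A_1^2)(A_3^2-A_2^2).
\end{equation}

For $X\in\g$, let $T(X;v_1,v_2,v_3)$ be defined like $S(z;v_1,v_2,v_3)$, except that $X$ replaces $z$ on one of the six $u$-legs of $C$, and we sum over the choice of this leg. The form $T$ is supersymmetric in the $v_i$. For even $X$ it is the derivative of $S(z+\varepsilon X;\cdot)$ at $\varepsilon=0$.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item We have $S(z;\cdot)=0$, and $T(X;\cdot)=0$ for $X\in\g_j$ with $j\ne0$.
\item Let $X\in\g_0$ and $v_i\in\g_{j_i}$. Then $T(X;v_1,v_2,v_3)=0$ if $j_1+j_2+j_3\ne0$ or if $j_1=j_2=j_3=0$. If $(j_1,j_2,j_3)=(0,1,-1)$, then
\[
T(X;v_1,v_2,v_3)=2\varphi([X,v_1],v_2,v_3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\varphi$ vanishes on $\g_{j_1}\times\g_{j_2}\times\g_{j_3}$ unless $j_1+j_2+j_3=0$. If three integers of $[-2,2]$ have sum zero, two of them have the same square. So \eqref{vdm} gives $S(z;\cdot)=0$.

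The multilinear form of $C$ is $\g$-invariant. Hence, for homogeneous $X$, the value $T([X,z];v_1,v_2,v_3)$ is a signed sum of values of $S(z;\cdot)$, each with one $v_i$ replaced by $[X,v_i]$. It is therefore zero. For $X\in\g_j$ we have $[X,z]=-jX$, which proves the claim.

(2) The element $X$ is even and preserves the grading, which gives the first vanishing. Put $u=z+\varepsilon X$. On the given arguments we have $A_i=j_i+\varepsilon X_i$, where $X_i$ is $\ad X$ acting on the $i$th argument. If all $j_i$ are zero, \eqref{vdm} is $O(\varepsilon^6)$. If $(j_1,j_2,j_3)=(0,1,-1)$, the first two factors are $1+O(\varepsilon)$, and
\[
A_3^2-A_2^2=-2\varepsilon(X_2+X_3)+O(\varepsilon^2).
\]
Finally, $\varphi\circ(X_2+X_3)=-\varphi\circ X_1$ by invariance of $\varphi$.
\end{proof}

\subsection{The value at the grading element}

\begin{lemma}\label{lem:tau}
For every $\g$ in \eqref{list} we have $\tau(\g)\neq0$.
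\end{lemma}

\begin{proof}
Each $\Tr_{\g_1}(\mathrm{Cas}_i)$ is a nonnegative rational number, and it is positive when $\s_i$ acts nontrivially on $\g_1$. This happens for some $i$, because the odd simple root is joined to an even one in the Dynkin diagram. Except for $D(2,1;x)$, the $b_i$ are rational multiples of one another, so the terms of \eqref{tau} cannot cancel.

For $D(2,1;x)$ we have $\s_1\cong\s_2\cong\mathfrak{sl}_2$ and $\g_1=\mathbb C^2\otimes\mathbb C^2$, and $b_1/b_2=x^{\pm1}$. Thus $\tau(\g)$ is a nonzero multiple of $1+x^2$, which is nonzero by the convention of \S\ref{sub:g}.
\end{proof}

\begin{proposition}\label{prop:value}
For every $\g$ in \eqref{list},
\[
\sum_{k=0}^3(-1)^k4^{3-k}f_{D_k}(z)=\pm144\,\tau(\g).
\]
If $\g$ is of type I, then $f_{D_0}(z)=\pm4\,\tau(\g)$.
\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ denote the contraction of two $4$-linear forms by four copies of $\Omega$. It is invariant under a simultaneous signed permutation of the arguments. By the definitions of $D_k$ and $T$,
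\[
f_{D_k}(z)=\tfrac16\bigl\langle T,\,T\circ e_k(A_1^2,A_2^2,A_3^2)\bigr\rangle ,
\]
where now $A_i=\ad z$ and $e_k$ is the $k$th elementary symmetric polynomial. The sum in the statement is therefore
\begin{equation}\label{sum}
\tfrac16\bigl\langle T,\,T\circ(4-A_1^2)(4-A_2^2)(4-A_3^2)\bigr\rangle .
\end{equation}

Decompose the arguments according to the grading. The operator in \eqref{sum} kills every component in which some $v_i$ has degree $\pm2$. By Lemma~\ref{lem:T}, the only remaining components have $X\in\g_0$ and $v$-degrees equal to a permutation of $(0,1,-1)$. On these the operator is multiplication by $36$. Since $T$ is supersymmetric in the $v_i$, the six permutations give the same contribution $I$. So \eqref{sum} equals $36I$. In type I there are no components of degree $\pm2$, and the same argument gives $f_{D_0}(z)=I$.

It remains to compute $I$. Let $(x_a)$, $(y_c)$ and $(w_e)$ be bases of $\g_0$, $\g_1$ and $\g_{-1}$, and denote the $B$-dual bases by upper indices. By Lemma~\ref{lem:T},
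\[
I=\pm4\sum_{a,b,c,e}\varphi([x_a,x_b],y_c,w_e)\,\varphi([x^a,x^b],y^c,w^e).
\]
Each argument has a fixed parity, so the sign rule contributes a single overall sign. For $Y,Y'\in\g_0$, the invariance of $B$ gives
\[
\sum_{c,e}\varphi(Y,y_c,w_e)\,\varphi(Y',y^c,w^e)=\pm\Tr_{\g_1}(\ad Y'\ad Y),
\]
with a sign independent of $Y$ and $Y'$. The center of $\g_0$ and the ideals $\s_i$ are mutually orthogonal and commute with one another. Hence
\[
\sum_{a,b}[x_a,x_b]\otimes[x^a,x^b]=-\sum_i b_i^{-2}\,\Omega_i ,
\]
where $\Omega_i$ is the Casimir tensor of the Killing form of $\s_i$. Comparing with \eqref{tau}, we get $I=\pm4\tau(\g)$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Apply Proposition~\ref{prop:real} to $D_0$, which has degree $12$ and $10$ legs. The resulting knots do not depend on $\g$ or $\lambda$. By Lemma~\ref{lem:symbol}, the difference $Q_{\lambda+\alpha z}(K_i)-Q_{\lambda+\alpha z}(K_j)$ is divisible by $h^{12}$, and the coefficient of $h^{12}$ is a polynomial in $\alpha$ of degree at most $10$. By Proposition~\ref{prop:value}, its coefficient of $\alpha^{10}$ is
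\[
(i-j)Mf_{D_0}(z)=\pm4(i-j)M\,\tau(\g).
\]
This is nonzero by Lemma~\ref{lem:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Apply Proposition~\ref{prop:real} to each of $D_0,\dots,D_3$ to obtain the four families. Fix $\g$. By Proposition~\ref{prop:value} and Lemma~\ref{lem:tau}, there is a $k$ with $f_{D_k}(z)\ne0$. In the corresponding family, the coefficient of $h^{12+2k}$ in $Q_{\lambda+\alpha z}(K_i)-Q_{\lambda+\alpha z}(K_j)$ is $(i-j)P_\lambda(\alpha)$. Here $P_\lambda$ does not depend on $i$ and $j$, and by Lemma~\ref{lem:symbol} it has degree exactly $10+2k\le16$. Outside its roots, the $N$ invariants are pairwise distinct.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\g$ be in \eqref{list}. By Kac's classification \cite{Kac}, the line $\mathbb Cz$ contains infinitely many highest weights of finite-dimensional simple modules. By Theorem~\ref{thm2}, all but finitely many of them give invariants that are not determined by $\J$.

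In the two remaining cases the invariants are determined by $\J$. Those of $\gl(1|1)$ are specializations of the Alexander polynomial, to which \cite{BG} applies. Those of $\osp(1|2)$ are colored Jones polynomials after a change of variable \cite{Cl}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995).
\bibitem{BG} D. Bar-Natan and S. Garoufalidis, \emph{On the Melvin--Morton--Rozansky conjecture}, Invent. Math. 125 (1996).
\bibitem{CDM} S. Chmutov, S. Duzhin and J. Mostovoy, \emph{Introduction to Vassiliev knot invariants}, Cambridge Univ. Press, 2012.
\bibitem{Cl} S. Clark, \emph{Odd knot invariants from quantum covering groups}, Algebr. Geom. Topol. 17 (2017).
\bibitem{DW} D. De Wit, \emph{An infinite suite of Links--Gould invariants}, J. Knot Theory Ramifications 10 (2001).
\bibitem{DGST} N. Dunfield, S. Garoufalidis, A. Shumakovitch and M. Thistlethwaite, \emph{Behavior of knot invariants under genus 2 mutation}, New York J. Math. 16 (2010).
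\bibitem{DK} S. Duzhin and M. Karev, \emph{Detecting the orientation of string links by finite type invariants}, Funct. Anal. Appl. 41 (2007).
\bibitem{GL} S. Garoufalidis and S. Y. Li, \emph{The colored Jones polynomial does not determine the Links--Gould polynomial}, arXiv:2610.07198.
\bibitem{Ge} N. Geer, \emph{The Kontsevich integral and quantized Lie superalgebras}, Algebr. Geom. Topol. 5 (2005).
\bibitem{GP} N. Geer and B. Patureau-Mirand, \emph{Multivariable link invariants arising from Lie superalgebras of type I}, J. Knot Theory Ramifications 19 (2010).
\bibitem{HK} M. Harper and B.-M. Kohli, \emph{The colored Jones function does not determine any colored Links--Gould polynomial}, arXiv:2610.12352.
\bibitem{Kac} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977).
\bibitem{KT} S. Khoroshkin and V. Tolstoy, \emph{Universal $R$-matrix for quantized (super)algebras}, Comm. Math. Phys. 141 (1991).
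\bibitem{LM} T. Le and J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. 102 (1996).
\bibitem{LG} J. Links and M. Gould, \emph{Two variable link polynomials from quantum supergroups}, Lett. Math. Phys. 26 (1992).
\bibitem{MR} H. Morton and N. Ryder, \emph{Invariants of genus 2 mutants}, arXiv:0708.0514.
\bibitem{MT} H. Morton and P. Traczyk, \emph{The Jones polynomial of satellite links around mutants}, Contemp. Math. 78 (1988).
\bibitem{Th} H. Thys, \emph{$R$-matrice universelle pour $U_h(D(2,1,x))$ et invariant d'entrelacs associ\'e}, arXiv:math/0104110.
\bibitem{Va} A. Vaintrob, \emph{Vassiliev knot invariants and Lie $S$-algebras}, Math. Res. Lett. 1 (1994).
\bibitem{Ya} H. Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. 30 (1994).
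\end{thebibliography}

\end{document}
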